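\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cost}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\bra}{\mathrm{b}}
\newcommand{\lin}{\mathrm{l}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
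\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\St}{St}

\title{Well-posedness of multi-material transport\\ and of Plateau's problem with subadditive costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the costs for which the multi-material transport problem is stable, in the sense that flat limits of asymptotically minimizing networks are minimizers. They are the continuous costs for which the materials with infinite marginal cost at zero and those with finite marginal cost do not interact to first order. In particular, continuity suffices when all marginal costs are infinite. In general it does not: in contrast with the single-material theory, exact minimizers of the cost $\max\{|\theta_1|^\alpha,|\theta_2|\}$ in $\R^n$, with converging marginals, can converge to a non-minimizer precisely when $\alpha\le 1-1/n$. We also prove that the mailing problem is stable for every exponent $\alpha\in(0,1)$, which was known for $\alpha>1-1/n$. Finally, we prove stability in every dimension and codimension for chains with coefficients in an arbitrary complete normed Abelian group, for a class of costs which contains all powers $\|g\|^\alpha$, $0<\alpha<1$. No assumption is made on the boundaries. As a consequence, Plateau's problem for the $H$-mass is stable for every continuous, non-decreasing, subadditive $H$.
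\end{abstract}

\maketitle

\noindent{\sc Keywords:} Branched transportation, Multi-material transport problem, Mailing problem, Stability, Flat chains with coefficients in groups.

\medskip\noindent{\sc MSC:} 49Q15, 49Q20, 49Q22, 49K40.

\tableofcontents

\section{Introduction}

In branched transportation, moving a mass $\theta$ along a segment costs $|\theta|^\alpha$ per unit length, with $0<\alpha<1$. The model goes back to Gilbert \cite{Gil}, and it was extended to arbitrary marginals by Xia \cite{Xia} and by Maddalena, Solimini and Morel \cite{MSM}. The problem is non-convex, and its solutions are rarely explicit. They are studied and computed by approximating the data, so one needs to know that a limit of optimal networks is optimal. This property is called \emph{stability}. It is the first of the open problems listed by Bernot, Caselles and Morel \cite[Problem 15.1]{BCM}.

In $\R^n$ the question changes nature at $\alpha=1-1/n$. Above this exponent, measures which are weakly close can be joined at a small cost. A competitor for the limit problem then gives competitors for the approximating ones, and stability follows. At and below this exponent the argument fails. Optimal networks can spend a fixed amount of energy on branches of vanishing multiplicity, which disappear in the limit, and the minimal energy is discontinuous. After the partial result \cite{CDM1}, Colombo, De Rosa and Marchese \cite{CDM3} proved stability for every $\alpha$, and indicated how to treat every continuous cost. The Lagrangian counterpart is in \cite{CDMPP}. These results concern one material and one-dimensional networks, and their proofs rest on Smirnov's decomposition of a current into curves.

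For the main extensions of the model, stability has been known only in the first regime. In the \emph{multi-material} problem, introduced in \cite{MMT} and developed for arbitrary marginals by Marchese, Massaccesi, Stuvard and Tione \cite{MMST}, the multiplicity is a vector $\theta\in\R^m$ and the cost is a subadditive function $\cost(\theta)$. (The convex case is studied in \cite{LSW}.) Stability is proved in \cite[Theorem 3.12]{MMST} for \emph{admissible} costs, a condition taken from \cite{BW} which generalizes $\alpha>1-1/n$. In the \emph{mailing problem} the destination of each particle is prescribed, and stability is proved in \cite{CDM2} for $\alpha>1-1/n$. The same energies are also considered on surfaces of any dimension \cite{White,DPH1,CDMS,MMST}. There, a standard compactness argument gives stability when the energies of the boundaries are bounded. We know of no result covering general costs without such a bound.

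In this paper we treat all three problems. For multi-material transport, the single-material theorem turns out not to extend. Call a material \emph{branching} if its marginal cost at zero is infinite, and \emph{linear} otherwise. A vanishing amount of a branching material can pay for roads on which a fixed amount of a linear material travels at a discount. In the limit the roads disappear, but the detour made to reach them remains. We prove that for continuous costs this is the only obstruction, and so obtain a characterization of the stable costs. For the mailing problem we prove stability for every exponent.

The main part of the work concerns $k$-dimensional chains with coefficients in a normed group. We show that if $T_h\to T$ in flat norm with bounded energy, then $T_h$ has a portion which carries at least the energy of $T$, and which can be given the boundary of $T$ at a vanishing cost. As in \cite{CDM3}, the rest of $T_h$ is simply kept in the competitor. For $k=1$ and coefficients in $\R^m$ this portion can be found by rounding the multiplicities. In general there is neither a lattice to round to nor an analogue of Smirnov's decomposition. We introduce a class of \emph{tame} sets, relative to which a chain of small mass can be deformed into a chain of small energy. We then choose a tame set carrying almost the largest possible part of the energy, and prove that what it misses can be deformed away. The tools are Federer--Fleming projections on a Whitney decomposition, in the spirit of \cite{DS,Young}, the $BV$ estimate for slices due to Jerrard and Soner and to Ambrosio and Kirchheim \cite[Section 7]{AK}, and a random version of the coding argument of Jones \cite{Jones}.

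Section \ref{s:not} fixes the notation, and Section \ref{s:main} contains the statements. The two halves of the characterization are proved in Sections \ref{s:suff} and \ref{s:nec}, and the mailing problem is treated in Section \ref{s:mail}. Sections \ref{s:tame} and \ref{s:split} deal with chains of arbitrary dimension. Of the preceding proofs they use only Lemma \ref{l:threshold}.

\section{Basic notation}\label{s:not}

Throughout, $n\ge2$ and $Q\subset\R^n$ is a closed cube. Balls $B(x,r)$ are open, $d_F$ is the distance function from a set $F$, and $\Ha^k$ is the Hausdorff measure. The standard basis of $\R^m$ is $e_1,\dots,e_m$. Mass and flat norm are denoted by $\M$ and $\F$. Subsequences are not relabeled.

Let $(\G,\|\cdot\|)$ be a complete normed Abelian group. For flat and rectifiable $\G$-chains we refer to \cite{Fle,DPH2} and to the summary in \cite[Section 8]{MMST}. All chains have compact support. A rectifiable $k$-chain $R$ is given by a multiplicity $\theta_R$ on an oriented $k$-rectifiable set, and $\|R\|:=\|\theta_R\|\Ha^k$ is a finite measure. A \emph{Lipschitz chain} is a finite sum $\sum g_iI_i$, where $g_i\in\G$ and the integral current $I_i$ is the image of a simplex under a Lipschitz map. Its \emph{carrier} is the union of the images of these simplices. A \emph{cycle} is a chain with zero boundary.

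Let $\cost:\G\to[0,\infty)$ be even, subadditive and lower semi-continuous, and vanish exactly at $0$. The \emph{energy} of a rectifiable chain is
\begin{equation}\label{e:energy}
\E(R):=\int\cost(\theta_R)\,d\Ha^k .
\end{equation}
It is subadditive, and $\E(f_\sharp R)\le\Lip(f)^k\E(R)$. It is lower semi-continuous under flat convergence of rectifiable chains in $Q$ \cite[Proposition 9.4]{MMST}.

\section{The stability problem}\label{s:main}

\subsection{Multi-material fluxes}
Following \cite{MMST}, a \emph{multi-material cost} is a function $\cost$ as above on $\G=\R^m$ which is also monotone: $\cost(t_1\theta_1,\dots,t_m\theta_m)\le\cost(\theta)$ for $t_j\in[0,1]$. The energy $\E$ is extended to flat currents with coefficients in $\R^m$ by relaxation from polyhedral ones, and it agrees with \eqref{e:energy} on rectifiable currents \cite[Theorem 9.1]{MMST}. A \emph{flux} is a compactly supported normal $1$-current $T=(T_1,\dots,T_m)$ with coefficients in $\R^m$. It transports $\mu^-$ to $\mu^+$ if $\partial T=\mu^+-\mu^-$. We set
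\[
\E_{\min}(T):=\inf\{\E(S):\ S\text{ is a flux and }\partial S=\partial T\},
\]
and call $T$ a \emph{minimizer} if $\E(T)=\E_{\min}(T)$.

\begin{defn}[Stable costs]\label{d:stable}
A sequence $T_h$ is \emph{asymptotically minimizing} if it is supported in a fixed cube, $\sup_h\E(T_h)<\infty$, and $\E(T_h)-\E_{\min}(T_h)\to0$. The cost is \emph{stable} if every flux which is the flat limit of such a sequence is a minimizer.
\end{defn}

By \cite[Lemma 5.1]{MMST}, the slope
\[
s(\theta):=\lim_{t\downarrow0}\frac{\cost(t\theta)}t=\sup_{t>0}\frac{\cost(t\theta)}t
\]
exists, and it is finite and continuous on the span of those $e_j$ for which $s(e_j)<\infty$. We call these materials $j$ \emph{linear}, and the others \emph{branching}. Accordingly we split vectors and currents as $\theta=\theta^\bra+\theta^\lin$ and $T=T^\bra+T^\lin$.

\begin{defn}[Decoupled costs]
A multi-material cost is \emph{decoupled} if
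\[
\lim_{\theta\to0}\frac{\cost(\theta)}{\cost(\theta^\bra)+\cost(\theta^\lin)}=1 .
\]
\end{defn}

This always holds if the materials are all branching or all linear.

\subsection{Characterization of the stable costs}

\begin{theorem}[Stable costs]\label{t:char}
A multi-material cost is stable if and only if it is continuous and decoupled.
\end{theorem}

By the compactness theorem for normal currents, we obtain a statement in the form of \cite[Theorem 3.12]{MMST}.

\begin{cor}[Stability without admissibility]\label{c:data}
Let $\cost$ be continuous and decoupled. Let $\mu_h^\pm$ be $\R^m$-valued measures in $Q$ converging weakly-$*$ to $\mu^\pm$. Let $T_h$ be minimizers in $Q$ transporting $\mu_h^-$ to $\mu_h^+$, with bounded masses and energies. Then a subsequence converges to a minimizer transporting $\mu^-$ to $\mu^+$.
\end{cor}

Instability is not an artifact of allowing approximate minimizers or unbounded marginals.

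\begin{theorem}[Instability of exact minimizers]\label{t:counter}
Suppose that $\cost$ is discontinuous, or that it is not decoupled and
\begin{equation}\label{e:growth}
\liminf_{t\downarrow0}\ t^{-1+1/n}\,\cost(te_j)>0\qquad\text{for every branching }j .
\end{equation}
Then there are minimizers $T_h$ in a fixed cube, with $\E(T_h)+\M(T_h)+\M(\partial T_h)$ bounded, which converge in flat norm to a flux that is not a minimizer.
\end{theorem}

\begin{remark}[Examples]
For $0<\alpha<1$ the cost $|\theta|^\alpha$ is stable. The cost $\max\{|\theta_1|^\alpha,|\theta_2|\}$ is not decoupled. If $\alpha>1-1/n$ it is admissible, and the conclusion of Corollary \ref{c:data} holds by \cite{MMST}. If $\alpha\le1-1/n$ that conclusion fails by Theorem \ref{t:counter}. For non-decoupled costs which are not admissible and do not satisfy \eqref{e:growth}, we do not decide whether instability can occur with bounded marginals.
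\end{remark}

\subsection{The mailing problem}
Fix $\alpha\in(0,1)$. A \emph{traffic plan} is a probability measure $\PP$ on the $1$-Lipschitz curves $\gamma:[0,\infty)\to Q$ which are constant after a finite stopping time $\tau(\gamma)$. Curves carry the topology of locally uniform convergence. The \emph{coupling} of $\PP$ is the law of $(\gamma(0),\gamma(\infty))$. Its multiplicity and its energy are
\[
\theta_\PP(x):=\PP\{\gamma:\ x\in\operatorname{Im}\gamma\},\qquad
\mathcal E(\PP):=\int\!\!\int_0^\infty\theta_\PP(\gamma(t))^{\alpha-1}|\gamma'(t)|\,dt\,d\PP(\gamma).
\]
A plan is \emph{optimal} if it minimizes $\mathcal E$ among the plans with the same coupling.

\begin{theorem}[Stability of the mailing problem]\label{t:mail}
Let $\alpha\in(0,1)$, and let $\PP_h$ be optimal plans with $\sup_h\{\mathcal E(\PP_h)+\int\tau\,d\PP_h\}<\infty$. If $\PP_h$ converges weakly-$*$ to $\PP$, then $\PP$ is optimal.
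\end{theorem}

The bound on the stopping times is the usual tightness assumption, and is also made in \cite{CDM2}. It implies that the couplings converge.

\subsection{Chains of arbitrary dimension}
Let $1\le k<n$, and let $\G$ and $\cost$ be as in Section \ref{s:not}.

\begin{defn}[Branching costs]
We call $\cost$ a \emph{branching cost} if
\begin{itemize}
\item[(B1)] $\cost(g)\to0$ and $\cost(g)/\|g\|\to\infty$ as $g\to0$;
\item[(B2)] $c\min\{\|g\|,1\}\le\cost(g)\le c^{-1}(1+\|g\|)$ for some $c>0$ and all $g\in\G$.
\end{itemize}
\end{defn}

Examples are $\|g\|^\alpha$ with $0<\alpha<1$ on any $\G$, and the continuous multi-material costs whose materials are all branching. Minimizers and asymptotically minimizing sequences are defined as before, with rectifiable $k$-chains in place of fluxes.

\begin{theorem}[Stability in every dimension]\label{t:chains}
Let $\cost$ be a branching cost on a complete normed Abelian group. Every rectifiable $k$-chain which is the flat limit of an asymptotically minimizing sequence is a minimizer.
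\end{theorem}

This follows from a structure theorem in which minimality plays no role.

\begin{theorem}[Splitting]\label{t:split}
Let $\cost$ be a branching cost. Let $T_h,T$ be rectifiable $k$-chains in $Q$ with $\F(T_h-T)\to0$ and $\sup_h\E(T_h)<\infty$. Along a subsequence there are compact sets $F_h$ and Lipschitz cycles $Z_h'$ in $Q$ such that
\[
\E(T_h\res F_h-T-Z'_h)\to0\qquad\text{and}\qquad\liminf_h\E(T_h\res F_h)\ge\E(T).
\]
\end{theorem}

\begin{cor}[Plateau's problem for the $H$-mass]\label{c:H}
Let $\cost$ be a continuous multi-material cost whose materials are all branching or all linear; for $m=1$ this is any continuous cost. In the class of normal $k$-currents with coefficients in $\R^m$, flat limits of asymptotically minimizing sequences are minimizers.
\end{cor}

The case $k=m=1$ contains the theorem of \cite{CDM3}. For $k\ge2$ we do not treat costs with materials of both kinds.

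\section{Stability of multi-material fluxes}\label{s:suff}

We use the following facts on flat $1$-currents of finite mass. They are contained in \cite[Propositions 5.4 and 5.5, Theorem 4.6]{MMST} and in the proofs of \cite[Proposition 4.4 and Theorem 3.10]{MMST}.
\begin{itemize}
\item[(E1)] $\E$ is subadditive and lower semi-continuous, and $\E(T\res\,\cdot\,)$ is additive on disjoint Borel sets.
\item[(E2)] $\E(T)=\int\cost(\theta)\,d\Ha^1+\E(T_{\rm diff})$, where $\theta$ is the multiplicity of the rectifiable part of $T$ and $T_{\rm diff}$ is the diffuse part.
\item[(E3)] Multiplying the components of $T$ by Borel functions with values in $[0,1]$ does not increase $\E$.
\item[(E4)] If $\E(T)<\infty$, then $T^\bra$ is rectifiable. Moreover $\E(T^\lin)\le c\,\M(T^\lin)$, with $c$ depending on $\cost$.
\item[(E5)] The boundary of any flux in $Q$ is the boundary of a minimizer $T$ in $Q$ with $\M(T_j)\le c_j\E(T)$, where $c_j$ depends only on $\cost$ and on an upper bound for $\M(\partial T_j)$.
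\end{itemize}

\subsection{Rounding the multiplicities}
For a real $1$-current $A$ of finite mass in $Q$, let $d(A)$ be the supremum of $\partial A(f)$ over smooth $1$-Lipschitz functions $f$. It depends only on $\partial A$, and $d(A)\le\F(A)\le\M(A)$.

\begin{lem}\label{l:round}
Let $H$ be a cost for one material, let $A$ be a real rectifiable $1$-current in $Q$, and let $\eta>0$. Set $e_\eta(A):=\int\min\{H(\theta_A),H(\eta)\}\,d\Ha^1$. There is a rectifiable current $Y$ in $Q$ with $\partial Y=\partial A$ and
\[
\int H(\theta_Y)\,d\Ha^1\le5e_\eta(A)+2\frac{H(\eta)}\eta d(A),\qquad
\M(Y)\le6\frac\eta{H(\eta)}e_\eta(A)+2d(A).
\]
\end{lem}

\begin{proof}
Write $A=I+D$, where $\theta_I$ is $\theta_A$ rounded towards zero to a multiple of $\eta$. Then $|\theta_D|\le\min\{|\theta_A|,\eta\}$, so $D$ has energy at most $e_\eta(A)$. For $0<t\le\eta$ we have $H(\eta)\le\lceil\eta/t\rceil H(t)\le2\eta H(t)/t$. Hence $\M(D)\le2\eta\,e_\eta(A)/H(\eta)$.

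There is a rectifiable $I'$ in $Q$, with multiplicities in $\eta\Z$, such that $\partial I'=\partial I$ and $\M(I')\le2d(I)$. If $d(I)=0$, take $I'=0$. Otherwise, write $I/\eta$ as an integer Lipschitz chain $I_1$ plus an integer rectifiable current of arbitrarily small mass. The boundary of $I_1$ is a finite sum of unit charges. By the duality for minimal connections \cite[Section IV]{BCL}, they can be matched by segments of total length $d(I_1)$, and we replace $I_1$ by these segments.

The energy of $I'$ is at most $\M(I')H(\eta)/\eta$, and $d(I)\le d(A)+\M(D)$. So $Y:=D+I'$ has the required properties.
\end{proof}

\subsection{Separating the vanishing multiplicities}

\begin{lem}\label{l:threshold}
Let $\lambda_h$ be positive measures with bounded total masses, and let $f_h\ge0$ be measurable. Along a subsequence there are positive $\delta_h\to0$ with
\[
\lim_{\delta\downarrow0}\limsup_h\lambda_h(\{\delta_h<f_h\le\delta\})=0 .
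\]
\end{lem}

\begin{proof}
We may assume that $\lambda_h(\{f_h\le1/i\})\to\ell_i$ for every integer $i\ge1$. The numbers $\ell_i$ decrease to some $\ell$. If $\delta_h=1/i_h$ and $i_h\to\infty$ slowly enough, then $\lambda_h(\{f_h\le\delta_h\})\to\ell$. Thus $\lambda_h(\{\delta_h<f_h\le1/i\})\to\ell_i-\ell$.
\end{proof}

\begin{prop}\label{p:sep}
Let $\cost$ be continuous. Let $T_h,T$ be fluxes in $Q$ with bounded energies, and suppose that $d((T_h-T)_j)\to0$ for every branching $j$. Let $\theta_h$ be the multiplicity of the rectifiable part of $T_h$. Along a subsequence there are $\delta_h\to0$ and rectifiable currents $Y_h$ in $Q$ such that, with $J_h:=T_h^\bra\res\{|\theta_h|\le\delta_h\}$,
\[
\partial Y_h=\partial(T_h^\bra-J_h-T^\bra),\qquad\M(J_h)+\M(Y_h)+\E(Y_h)\to0 .
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{l:threshold} to $\lambda_h=\cost(\theta_h)\Ha^1$ and $f_h=|\theta_h|$. Monotonicity gives $|\theta^\bra|=o(\cost(\theta))$ as $\theta\to0$, so $\M(J_h)\to0$.

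Fix a branching $j$. Let $H(t):=\cost(te_j)$, and let $A_h$ be the $j$-th component of $T_h-J_h-T$. It is rectifiable by (E4), and $d(A_h)\to0$. For every $\delta>0$,
\[
e_\eta(A_h)\le\lambda_h(\{\delta_h<|\theta_h|\le\delta\})+H(\eta)\,\Ha^1(\{|\theta_h|>\delta\})+e_\eta(T_j).
\]
The length in the middle term is bounded in $h$, because $\inf_{|\theta|>\delta}\cost(\theta)>0$. As $\eta\to0$ we have $H(\eta)\to0$, and $e_\eta(T_j)\to0$ by dominated convergence. Hence $\lim_{\eta\to0}\limsup_he_\eta(A_h)=0$. We obtain the $j$-th component of $Y_h$ from Lemma \ref{l:round}, with $\eta=\eta_h\to0$ slowly enough. The linear components of $Y_h$ are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:char}: sufficiency]
Let $\cost$ be continuous and decoupled, and let $T_h\to T$ be asymptotically minimizing. Then $\E(T)<\infty$, and Proposition \ref{p:sep} applies. By (E2) and decoupling,
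\[
\E(T_h-J_h)+\E(J_h)-\E(T_h)=\int_{\{|\theta_h|\le\delta_h\}}\big(\cost(\theta_h^\lin)+\cost(\theta_h^\bra)-\cost(\theta_h)\big)\,d\Ha^1\to0 .
\]
Since $T_h-J_h\to T$, it follows that $\E(T_h)\ge\E(T)+\E(J_h)-o(1)$.

Flat convergence gives currents $R_h=R_h^\lin$ with $\partial R_h=\partial(T_h^\lin-T^\lin)$ and $\M(R_h)\to0$. By (E4), $\E(R_h)\to0$. If $S$ is a flux with $\partial S=\partial T$, then $S+J_h+Y_h+R_h$ is a flux with boundary $\partial T_h$. Hence $\E(T_h)\le\E(S)+\E(J_h)+o(1)$. The two inequalities give $\E(T)\le\E(S)$.
\end{proof}

\section{Unstable costs}\label{s:nec}

\begin{lem}\label{l:lower}
Let $g\in\R^m$.
\begin{enumerate}
\item If $S$ is a flux with $(\partial S)\res B(p,r)=g\delta_p$, then $\E(S\res B(p,r))\ge\cost(g)r$.
\item Suppose that fluxes $T_h$ in $Q$ converge in flat norm to a minimizer $T$ with $\partial T=g(\delta_b-\delta_a)$. Then $\liminf_h\E(T_h\res O)\ge\cost(g)|b-a|$ for every open set $O\supset[a,b]$.
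\end{enumerate}
\end{lem}

\begin{proof}
We push forward by Lipschitz functions $f:\R^n\to\R$. If $f$ is $\lambda$-Lipschitz on a closed ball containing the support of a flat current, then $f_\sharp$ multiplies its energy by at most $\lambda$, as one sees on a recovery sequence projected onto that ball. Also, a compactly supported $1$-current in $\R$ is determined by its boundary.

For (1) take $f(x)=\min\{|x-p|,r\}$. Then $f_\sharp S=f_\sharp(S\res B(p,r))$ is an interval of length $r$ with multiplicity $\pm g$.

For (2) take $f(x)=\frac12(|x-a|-|x-b|)$. This function is $1$-Lipschitz, and on a closed ball $X$ disjoint from $[a,b]$ it is $\lambda$-Lipschitz with $\lambda<1$. Therefore
\[
\cost(g)|b-a|=\E(f_\sharp T)\le\E(T\res X^c)+\lambda\E(T\res X)\le\E(T)\le\cost(g)|b-a| .
\]
So $\E(T\res X)=0$. With $O_r:=\{d_{[a,b]}<r\}$ we get $\E(T\res O_r)=\cost(g)|b-a|$ for every $r>0$. By slicing \cite[4.2.1]{Fed}, every subsequence has a further subsequence along which $T_h\res O_r\to T\res O_r$ for a.e.\ $r$. Lower semi-continuity concludes the proof.
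\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter} and of necessity in Theorem \ref{t:char}]
\emph{Step 1: discontinuous costs.} By subadditivity $\cost$ is discontinuous at $0$, and $c:=\inf_{t>0}\cost(te_j)>0$ for some $j$. In a coordinate plane take $a=(-1,0)$, $b=(1,0)$ and $p=(0,r)$. Let $T_h$ be a minimizer as in (E5) with boundary
\[
e_j\big((1-\tfrac1h)\delta_b+\tfrac1h\delta_p-\delta_a\big).
\]
The path from $a$ to $b$ through $p$ shows that $\E(T_h)\le2\cost(e_j)\sqrt{1+r^2}$. A subsequence converges to a flux with boundary $e_j(\delta_b-\delta_a)$. If this flux were a minimizer, Lemma \ref{l:lower} would give $\liminf_h\E(T_h)\ge2\cost(e_j)+cr/2$. This is impossible for small $r$.

\emph{Step 2: the data for a cost which is not decoupled.} There are $\kappa\in(0,1)$ and non-zero vectors $w_h+v_h\to0$, with $w_h$ branching and $v_h$ linear, such that
\[
\cost(w_h+v_h)\le(1-\kappa)\big(\cost(w_h)+\cost(v_h)\big).
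\]
Monotonicity gives $\kappa\cost(w_h)\le\cost(v_h)$, so $v_h\ne0$. We may assume that $v_h/|v_h|\to v$. Fix $t>0$ so small that $g:=tv$ satisfies $\cost(g)>(1-\kappa/4)s(g)$, and put $N_h:=\lfloor t/|v_h|\rfloor$. Then $N_hv_h\to g$, $\limsup_hN_h\cost(v_h)\le s(g)$, and $N_h\cost(w_h)$ is bounded.

Write $\R^n=\R\times\R^{n-1}$. Fix an even integer $L\ge16\sqrt n/\kappa$, and let $a=(0,0)$, $b=(L,0)$. Let $\ell_h:=1/\lceil N_h^{1/(n-1)}\rceil$, and choose $N_h$ points $y\in\ell_h\Z^{n-1}\cap[1,2]^{n-1}$. For each of them, divide $[0,L]\times\{y\}$ into intervals of length $\ell_h$, oriented by the first coordinate, and give multiplicity $w_h$ to every other interval. Call the resulting current $D_h$. Its mass is $N_h|w_h|L/2=o(N_h\cost(w_h))$, which tends to zero. We prescribe the boundary
\[
\partial D_h+N_hv_h(\delta_b-\delta_a).
\]
A competitor is obtained by adding to $D_h$, for each $y$, the polygonal path through $a,(0,y),(L,y),b$ with multiplicity $v_h$. Its energy is at most
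\[
\tfrac L2N_h\cost(w_h)+\big(4\sqrt n+(1-\tfrac\kappa2)L\big)N_h\cost(v_h)\le\tfrac L2N_h\cost(w_h)+(1-\tfrac\kappa4)LN_h\cost(v_h).
\]
The balls of radius $\ell_h/2$ around the $N_hL/\ell_h$ atoms of $\partial D_h$ are disjoint, and they do not meet $O:=\{d_{[a,b]}<1/2\}$. By Lemma \ref{l:lower}(1), every competitor has energy at least $\frac L2N_h\cost(w_h)$ in these balls. Hence every asymptotically minimizing sequence with these boundaries satisfies
\[
\limsup_h\E(T_h\res O)\le(1-\tfrac\kappa4)L\,s(g)<L\,\cost(g).
\]
By Lemma \ref{l:lower}(2), no flat limit of such a sequence is a minimizer.

\emph{Step 3: existence of a limit.} Let $T_h$ be minimizers as in (E5) for these boundaries. If \eqref{e:growth} holds, then for some constants $c,c'$
\[
\M(\partial D_h)\le c\,|w_h|N_h^{n/(n-1)}\le c'\big(N_h\cost(w_h)\big)^{n/(n-1)} .
\]
So $\M(\partial T_h)$ and $\M(T_h)$ are bounded, and a subsequence converges to a flux. This proves Theorem \ref{t:counter}.

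Finally, let $\cost$ be any continuous cost which is not decoupled. By (E5), a subsequence of $T_h^\lin$ still converges to a flux. Since $\partial T_h^\bra=\partial D_h$, Proposition \ref{p:sep} applies with $T=0$. The fluxes $T_h^\lin+J_h+Y_h$ have boundary $\partial T_h$ and the same limit as $T_h^\lin$. By (E3) their energy is at most $\E(T_h)+o(1)$. Thus $\cost$ is not stable.
\end{proof}

\section{Stability of the mailing problem}\label{s:mail}

We recall some facts from \cite[Chapter 4]{BCM}. A plan of finite energy is \emph{rectifiable}: almost every curve lies, up to an $\Ha^1$-null set, in the $1$-rectifiable set $\{\theta_\PP>0\}$. For a rectifiable plan $\int\theta_\PP^\alpha\,d\Ha^1\le\mathcal E(\PP)$, and erasing loops gives a plan with the same coupling and energy at most $\int\theta_\PP^\alpha\,d\Ha^1$. So for an optimal plan of finite energy equality holds, and almost every curve passes through $\Ha^1$-almost every point at most once.

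\begin{proof}[Proof of Theorem \ref{t:mail}]
\emph{Step 1: semi-continuity.} Write $\theta_h,\theta$ for the multiplicities, and let $M$ bound the energies. The laws of $(\gamma,\tau(\gamma))$ under $\PP_h$ are tight. By Skorokhod's theorem, along a subsequence there are random curves $\gamma_h,\gamma$ with laws $\PP_h,\PP$ such that almost surely $\gamma_h\to\gamma$ uniformly on $[0,\infty)$. By Fatou's lemma, $\limsup_h\theta_h(x_h)\le\theta(x)$ whenever $x_h\to x$. Since also $\gamma_h'\to\gamma'$ weakly, for $O$ open and $\delta>0$ we get
\begin{equation}\label{e:lscmail}
\liminf_h\int_O\theta_h(\theta_h\vee\delta)^{\alpha-1}d\Ha^1\ge\mathcal E_{O,\delta}:=\int\!\!\int_{\gamma^{-1}(O)}(\theta(\gamma)\vee\delta)^{\alpha-1}|\gamma'|\,dt\,d\PP .
\end{equation}
In particular $\mathcal E(\PP)\le M$. Fix $\e\in(0,1)$, and then $\delta$ with $\mathcal E_{\R^n,\delta}>\mathcal E(\PP)-\e$. Put $u_0:=\delta\e^{1/(1-\alpha)}$ and $\eta:=\e^{1/\alpha}u_0$. Considering separately $u\le u_0$ and $u>u_0$, we see that
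\begin{equation}\label{e:elem}
\min\{u,\eta\}^\alpha\le(1+\e)u^\alpha-u(u\vee\delta)^{\alpha-1}\qquad\text{for }u\ge0 .
\end{equation}
Let $\mu$ be the sum of the laws of $\gamma(0)$ and $\gamma(\infty)$. Let $O$ be the complement of a closed neighborhood of the finite set $\{x:\mu(\{x\})\ge\eta/2\}$, so small that $\mathcal E_{O,\delta}>\mathcal E(\PP)-\e$. By compactness there is $\rho>0$ with $\mu(B(x,2\rho))\le\eta/2$ for all $x\in O$.

\emph{Step 2: finitely many junctions.} Almost every hyperplane orthogonal to a coordinate axis meets $\{\theta>0\}$ in a countable set, and almost surely meets $\gamma$ only in that set. Using a countable dense family of such hyperplanes, we find points $z_1,z_2,\dots$ such that almost surely every non-constant sub-arc of $\gamma$ contains one of them.

Call $\gamma$ \emph{long} if its diameter is at least $\rho$. Its \emph{tails} are the arcs before its first visit and after its last visit to $\{z_1,\dots,z_N\}$. Let $\Omega_N$ be the event that $\gamma$ is long, visits this set, and has tails of diameter less than $\rho$. Let $\vartheta_N(x)\le\theta(x)$ be the probability that $\Omega_N$ occurs and $x$ lies in a tail. As $N\to\infty$, the tails of a long curve shrink to its endpoints. So $\vartheta_N(x)\to0$ unless $x$ is an atom of $\mu$. We fix $N$ such that $\int\vartheta_N^\alpha\,d\Ha^1<\e$, and such that the long curves outside $\Omega_N$ have probability less than $\eta/4$.

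We may assume that $\theta_h^\alpha\Ha^1$ converges weakly-$*$ to a measure $\lambda$. Choose $r<\rho/10$ with $\sum_{i\le N}\lambda(\{r\le|x-z_i|\le2r\})<\e$. By the coarea inequality, for large $h$ there is $r_h\in(r,2r)$ such that
\begin{equation}\label{e:spheres}
\sum_{i\le N}\ \sum_{x\in\partial B(z_i,r_h)}\theta_h(x)^\alpha\le\e/r ,
\end{equation}
and such that almost surely $\gamma_h$ meets these spheres only where $\theta_h>0$. For large $h$, the event $\Omega'_h:=\{\|\gamma_h-\gamma\|_\infty<r\}$ has probability greater than $1-\eta/4$.

\emph{Step 3: the competitor.} On $\Omega_N\cap\Omega'_h$, let $z$ and $z'$ be the first and the last point of $\{z_1,\dots,z_N\}$ visited by $\gamma$. The curve $\gamma_h$ enters $B(z,r_h)$ and has diameter greater than $2r_h$, so it meets $\partial B(z,r_h)$. Its arc up to the first such meeting either stays in the closed ball, or ends before $\gamma$ reaches $z$. In both cases this initial arc lies in $B(\gamma(0),2\rho)$. Likewise the final arc of $\gamma_h$, after its last meeting with $\partial B(z',r_h)$, lies in $B(\gamma(\infty),2\rho)$.

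Let $\mathbf Q$ be a plan of finite energy with the coupling of $\PP$. On $\Omega_N\cap\Omega_h'$ we replace $\gamma_h$ by the following curve. It follows the initial arc of $\gamma_h$, goes radially to $z$, and runs backwards along $\gamma$ to $\gamma(0)$. It then follows a curve drawn from $\mathbf Q$ conditioned on the endpoints $\gamma(0),\gamma(\infty)$. Finally it runs backwards along $\gamma$ to $z'$, goes radially to the final arc of $\gamma_h$, and follows that arc. Outside $\Omega_N\cap\Omega_h'$ we keep $\gamma_h$.

The new plan is rectifiable and has the coupling of $\PP_h$. The retained parts of the curves $\gamma_h$ have multiplicity at most $\theta_h$. Outside an event of probability at most $\eta/2$, they lie within distance $2\rho$ of the endpoints of $\gamma$. So in $O$ their multiplicity is also at most $\eta$. The radial segments cost at most $2\e$ by \eqref{e:spheres}, and the tails cost at most $\e$. Optimality and subadditivity give
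\[
\int\theta_h^\alpha\,d\Ha^1\le\int_{O^c}\theta_h^\alpha\,d\Ha^1+\int_O\min\{\theta_h,\eta\}^\alpha\,d\Ha^1+\mathcal E(\mathbf Q)+3\e .
\]
By \eqref{e:elem} and \eqref{e:lscmail} we obtain $\mathcal E(\PP)\le\mathcal E(\mathbf Q)+(M+4)\e$, and $\e$ is arbitrary.
\end{proof}

\section{Tame sets and deformations}\label{s:tame}

From now on $1\le k<n$, and $C$ denotes constants depending only on $n$ and $k$. The set $F\subset\R^n$ is compact and non-empty, and $K\ge1$.

\subsection{Tame sets}
For $\Omega\subset\R^n\setminus F$ define the subadditive set function
\[
\W_F(\Omega):=\inf\Big\{\sum_id_F(x_i)^k:\ \Omega\subset\bigcup_iB\big(x_i,\tfrac12d_F(x_i)\big)\Big\}.
\]

\begin{defn}[Tame sets and patches]
The set $F$ is \emph{$K$-tame} if there are a $K$-Lipschitz map $\rho:\R^n\to\R^n$, equal to the identity on $F$, and a set $\Omega\subset\R^n\setminus F$, such that
\[
\W_F(\Omega)\le K,\qquad\Ha^k(\rho(\R^n\setminus\Omega))\le K .
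\]
A \emph{$K$-patch of scale $r$} is a non-empty compact subset of $\R^n$ which has a $K$-bi-Lipschitz embedding into a closed ball of radius $r$ in $\R^k$.
\end{defn}

A point is tame, with $\rho$ constant and $\Omega$ empty. A $K$-tame set has $\Ha^k(F)\le K$.

\begin{lem}[Adding patches]\label{l:add}
Let $F$ be $K$-tame, and let $X_i$ be finitely many $K$-patches of scales $r_i$ with $\sum r_i^k\le K$ and $\dist(X_i,F)\le Kr_i$. Suppose that each set $N_i:=\{d_{X_i}<r_i/K\}$ meets at most $K$ of the others. Then $F':=F\cup\bigcup X_i$ is $K'$-tame, with $K'=K'(K,n,k)$.
\end{lem}

\begin{proof}
We can divide the patches into at most $K+1$ families, in each of which the $N_i$ are disjoint, and add one family at a time. So assume that the $N_i$ are disjoint. In this proof, $\lesssim$ hides constants depending on $K,n,k$.

By Kirszbraun's theorem, the embedding of $X_i$ extends to a $K$-Lipschitz map $u_i$ from $\R^n$ to the ball of radius $r_i$, and its inverse extends to a $K$-Lipschitz map $f_i:\R^k\to\R^n$. Then $p_i:=f_i\circ u_i$ fixes $X_i$, and $\Ha^k(p_i(\R^n))\lesssim r_i^k$. Let $\chi$ be $1$ on $[0,\frac14]$, $0$ on $[\frac12,\infty)$, and affine in between. Outside $F$ put
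\[
s_i:=\min\{d_F,r_i/K\},\qquad\psi_i:=\chi(d_{X_i}/s_i),\qquad\rho':=\rho+\sum_i\psi_i\,(p_i-\rho),
\]
and let $\rho'$ be the identity on $F$. Note that
\begin{equation}\label{e:dF}
d_F\le d_{X_i}+3Kr_i .
\end{equation}
On $\{\psi_i>0\}\subset N_i$ this gives $d_F\le4Kr_i$, hence $d_F\lesssim s_i$. There we also have $|p_i-\rho|\lesssim d_{X_i}+d_F\lesssim s_i$ and $|\nabla\psi_i|\lesssim1/s_i$. So $|\nabla\rho'|\lesssim1$ outside $F$, and $|\rho'(x)-x|\lesssim d_F(x)$. Therefore $\Lip(\rho')\lesssim1$. Clearly $\rho'$ fixes $F'$.

Let $\Omega_i:=\{0<\psi_i<1\}$ and
\[
\Omega':=\Big(\Omega\setminus\bigcup_i\{\psi_i=1\}\Big)\cup\bigcup_i\Omega_i .
\]
The set $\rho'(\R^n\setminus\Omega')$ is contained in $\rho(\R^n\setminus\Omega)\cup\bigcup p_i(\R^n)$, so its measure is $\lesssim1$. On $\Omega'$ we have $d_{X_i}>s_i/4$ for all $i$, and then \eqref{e:dF} gives $d_{F'}\le d_F\lesssim d_{F'}$. Subdividing the balls of a covering, we deduce that $\W_{F'}(\Omega')\lesssim\W_F(\Omega')$.

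It remains to show that $\W_F(\Omega_i)\lesssim r_i^k$. By Vitali's lemma there are points $x_j\in\Omega_i$ such that, with $d_j:=d_F(x_j)\le4Kr_i$, the balls $B(x_j,d_j/10)$ are disjoint and the balls $B(x_j,d_j/2)$ cover $\Omega_i$. The balls $B(x_j,3d_j/4)$ have bounded overlap, since those containing a given point have comparable radii. Choose $z_j\in X_i$ with $|z_j-x_j|\le d_j/2$. The map $f_i$ sends the $k$-dimensional ball with center $u_i(z_j)$ and radius $d_j/(4K)$ into $B(x_j,3d_j/4)$. So these $k$-dimensional balls have bounded overlap too. They lie in a ball of radius $2r_i$, and hence $\sum d_j^k\lesssim r_i^k$.
\end{proof}

\subsection{Deformation relative to a compact set}\label{ss:def}
Subdivide barycentrically the cell complex formed by the dyadic Whitney cubes of $\R^n\setminus F$. This gives a locally finite triangulation of $\R^n\setminus F$. Its simplices belong to finitely many similarity classes, which do not depend on $F$. If $\Delta$ is a simplex of positive dimension, then
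\[
C^{-1}d_F(x)\le\diam\Delta\le d_F(x)\qquad\text{for }x\in\Delta .
\]
In particular, the $k$-skeleton meets any set $\Omega\subset\R^n\setminus F$ in $\Ha^k$-measure at most $C\W_F(\Omega)$. We write $\Delta^\circ$ for the relative interior of $\Delta$. The open star $\St\Delta$ is the union of the relative interiors of the simplices containing $\Delta$. Put $p:=k+\frac12$.

\begin{lem}[Deformation]\label{l:def}
Let $\Sigma$ be compact with $\Ha^k(\Sigma)<\infty$, and let $\lambda_1,\lambda_2,\lambda_3$ be finite measures on $\Sigma$. Let $\mathcal N$ be a finite set of $n$-simplices of the triangulation, and let $\Sk$ be the set of their $k$-faces. There are a Lipschitz map $\varphi:\Sigma\to\R^n$ and a Borel function $L:\Sigma\to[1,\infty)$ such that:
\begin{enumerate}
\item $\varphi$ fixes $\Sigma\cap F$, and $\varphi(\Sigma\cap\Delta)\subset\Delta$ for every simplex $\Delta$;
\item $\varphi(\Sigma\cap\bigcup\mathcal N)\subset\bigcup\Sk$, and $\varphi(\Sigma)\cap\St\sigma\subset\sigma^\circ$ for $\sigma\in\Sk$;
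\item $|\varphi(x)-\varphi(x')|\le L(x)|x-x'|$ for all $x,x'\in\Sigma$;
\item $\int L^p\,d\lambda_i\le C\lambda_i(\R^n)$, and $\int_{\varphi^{-1}(\sigma^\circ)}L^p\,d\lambda_i\le C\lambda_i(\St\sigma)$ for $\sigma\in\Sk$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a simplex \emph{active} if it has dimension greater than $k$ and has a face in $\Sk$. We empty the interiors of the active $d$-simplices for $d=n,\dots,k+1$ in turn, starting with $\varphi=\mathrm{id}$ and $L=1$.

At step $d$, let $\Sigma'$ be the current image of $\Sigma$, and let $\nu_i:=\varphi_\sharp(L^p\lambda_i)$. Let $\Delta$ be an active $d$-simplex. Since $p<d$ and $\Ha^d(\Sigma')=0$, averaging gives a point $a\notin\Sigma'$, in the concentric simplex of half the size, such that
\[
\int_{\Delta^\circ}\Big(\frac{\diam\Delta}{|x-a|}\Big)^pd\nu_i(x)\le C\nu_i(\Delta^\circ),\qquad i=1,2,3 .
\]
Define $\pi$ on $\Sigma'$ as the radial projection from $a$ onto $\partial\Delta$ in each such $\Delta^\circ$, and as the identity elsewhere. For $x,x'\in\Sigma'\cap\Delta^\circ$,
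\[
|\pi(x)-\pi(x')|\le C\frac{\diam\Delta}{|x-a|}|x-x'|,\qquad|\pi(x)-x|\le C\dist(x,\partial\Delta).
\]
A point $x'\in\Sigma'\setminus\Delta^\circ$ lies outside $\St\Delta$, because the simplices properly containing $\Delta$ are active and already empty. So the barycentric coordinate of some vertex of $\Delta$ vanishes at $x'$. That coordinate is a $(C/\diam\Delta)$-Lipschitz function on $\R^n$, and hence $\dist(x,\partial\Delta)\le C|x-x'|$ for $x\in\Delta^\circ$.

It follows that $|\pi(x)-\pi(x')|\le L_d(x)|x-x'|$ on $\Sigma'$, where $L_d(x):=C\diam\Delta/|x-a|$ in the interiors of the active $d$-simplices and $L_d:=C$ elsewhere. We replace $(\varphi,L)$ by $(\pi\circ\varphi,\,L\cdot L_d\circ\varphi)$. The integral of $L_d^p$ against $\nu_i$, over any open simplex or over $F$, is at most $C$ times the measure of that set. Also $\pi^{-1}(\St\sigma)\subset\St\sigma$. So $\nu_i(\R^n)$ and $\nu_i(\St\sigma)$ grow at most by a factor $C$ at each step. This gives (4), and (1)--(3) hold by construction.
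\end{proof}

\subsection{Slices of a cycle}\label{ss:slices}
We use the truncated norm $|g|_*:=\min\{\|g\|,1\}$ on $\G$. Let $Z=\sum g_iI_i$ be a Lipschitz $k$-cycle with carrier $\Sigma$. Let $\varphi,L$ be as in Lemma \ref{l:def}, and fix an oriented $\sigma\in\Sk$.

For a.e.\ $y\in\sigma$ the fiber $\varphi^{-1}(y)$ is finite, and the tangential Jacobian of $\varphi$ has a sign at each of its points. If $R$ is a rectifiable chain carried by $\Sigma$, we use these signs to define the $\G$-valued measure
\[
R_y:=\sum_{x\in\varphi^{-1}(y)}\pm\theta_R(x)\delta_x .
\]
Thus $R_y(B)$ is the multiplicity of $\varphi_\sharp(R\res B)$ at $y$. The area formula gives
\begin{equation}\label{e:area}
\int_\sigma\sum_{x\in\varphi^{-1}(y)}f(x)\,d\Ha^k(y)\le\int_{\varphi^{-1}(\sigma^\circ)}fL^k\,d\Ha^k\qquad\text{for }f\ge0 .
\end{equation}
Fix a Borel function $w\ge|\theta_Z|_*$ on $\Sigma$ with $wL^k$ integrable, and put
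\[
m_y:=\sum_{x\in\varphi^{-1}(y)}w(x)\delta_x,\qquad\nu:=\varphi_\sharp(wL^k\Ha^k\res\Sigma)\res\sigma^\circ .
\]
Let $\nu^*$ be the Hardy--Littlewood maximal function of $\nu$ in the plane of $\sigma$.

\begin{lem}\label{l:BV}
There are $c_\sigma\in\G$ and a set $\sigma'\subset\sigma^\circ$ of full measure such that $Z_y(\R^n)=c_\sigma$ on $\sigma'$, and the functions $v_{z,r}(y):=\frac1r\int_r^{2r}|Z_y(B(z,t))|_*\,dt$ satisfy
\[
|v_{z,r}(y)-v_{z,r}(y')|\le C\,\frac{|y-y'|}r\big(\nu^*(y)+\nu^*(y')\big)
\]
for all $y,y'\in\sigma'$, $z\in\R^n$ and $r>0$.
\end{lem}

\begin{proof}
Fix $z$. For a.e.\ $t$ the currents $\varphi_\sharp(I_i\res B(z,t))$ are integral. In the open set $\St\sigma$ they are supported in $\sigma^\circ$, so there they are given by integer-valued $BV$ functions. Hence $u_t(y):=Z_y(B(z,t))$ is constant on the elements of a Caccioppoli partition of $\sigma^\circ$. Its jumps are the multiplicities of $\partial\varphi_\sharp(Z\res B(z,t))$. Since $\partial Z=0$, this chain is the image under $\varphi$ of the slice of $Z$ by $\partial B(z,t)$. Therefore, for every $g\in\G$,
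\[
\big|D|u_t-g|_*\big|\le\varphi_\sharp\big(wL^{k-1}\Ha^{k-1}\res(\Sigma\cap\partial B(z,t))\big)\qquad\text{in }\sigma^\circ .
\]
For large $t$ the right-hand side vanishes, and this gives the first assertion.

Now take $g=0$ and integrate in $t$. The coarea inequality and $L\ge1$ give $|Dv_{z,r}|\le\nu/r$. The claimed inequality is then the usual maximal function estimate at Lebesgue points of a $BV$ function on a convex set of bounded eccentricity. It holds outside a single null set for all rational $z$ and $r$. It extends to all $z$ and $r$, because $v_{z,r}(y)$ is continuous in $(z,r)$ when the fiber is finite.
\end{proof}

A slice may contain clusters of points whose multiplicities cancel, and such clusters can be placed arbitrarily. We show that the other points lie on patches, with uniform bounds. For $\eta\in(0,1)$, call $x\in\varphi^{-1}(y)$ \emph{$\eta$-exposed} if
\begin{equation}\label{e:exposed}
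|Z_y(B(x,t))|_*+m_y\big(B(x,2t)\setminus B(x,t)\big)>\eta\qquad\text{for every }t>0 .
\end{equation}
It suffices to check rational $t$, so this is a Borel condition.

\begin{lem}[Exposed points lie on patches]\label{l:cover}
Let $\Lambda\ge1$. Let $X$ be a Borel set of $\eta$-exposed points $x$ such that $L(x)\le\Lambda$ and $y=\varphi(x)$ satisfies
\[
y\in\sigma',\qquad\nu^*(y)\le\Lambda,\qquad m_y(\R^n)\le\Lambda .
\]
There is $K_0=K_0(\Lambda,\eta,n,k)$ with the following property. For every finite measure $\mu$, the set $X$ contains at most $K_0$ sets, each a $K_0$-patch of scale $\diam\sigma$, whose union has measure at least $\mu(X)/2$.
\end{lem}

\begin{proof}
Call $j\in\Z$ \emph{critical} for $x\in X$ if
\[
m_{\varphi(x)}\big(B(x,2^{j+2})\setminus B(x,2^{j-1})\big)\ge\eta/4 .
\]
Each point has at most $12\Lambda/\eta$ critical integers. We claim that there is $\kappa=\kappa(\Lambda,\eta,n,k)>0$ such that, for $x,x'\in X$,
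\begin{equation}\label{e:conflict}
2^j\le|x-x'|<2^{j+1}\ \text{ and }\ |\varphi(x)-\varphi(x')|\le\kappa|x-x'|\quad\Longrightarrow\quad j\text{ is critical for }x\text{ and }x'.
\end{equation}

Let $D:=|x-x'|$, $y:=\varphi(x)$, $y':=\varphi(x')$ and $N:=\lceil4\Lambda/\eta\rceil$. For one of the radii $t=2^{-i-2}D$, $1\le i\le N$, the annulus $B(x',2t)\setminus B(x',t)$ has $m_{y'}$-measure at most $\eta/4$. By \eqref{e:exposed}, $|Z_{y'}(B(x',t'))|_*\ge\eta/2$ for all $t'\in[t,2t]$. So $v_{x',t}(y')\ge\eta/2$. By Lemma \ref{l:BV},
\[
v_{x',t}(y)\ge\eta/2-C\Lambda2^N\kappa\ge\eta/4
\]
if $\kappa$ is small. Hence $m_y(B(x',D/4))\ge\eta/4$, and $j$ is critical for $x$. By symmetry, \eqref{e:conflict} follows.

Let $\Gamma:=\bigcup_{q\in4\Z^n}B(q,\frac12)$. No two points of $\Gamma$ have distance in $[1,2]$. Take independent random points $\xi_j$, $j\in\Z$, uniformly distributed in $[0,4)^n$. Let $X'$ be the set of those $x\in X$ such that $2^{-j}x\in\Gamma+\xi_j$ for every $j$ which is critical for $x$. By \eqref{e:conflict},
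\[
\kappa|x-x'|\le|\varphi(x)-\varphi(x')|\le\Lambda|x-x'|\qquad\text{for }x,x'\in X' .
\]
Each point of $X$ belongs to $X'$ with probability at least $C^{-12\Lambda/\eta}$. So a bounded number of independent copies of $X'$ cover any given point with probability at least $3/4$. For some outcome they cover a set of measure at least $3\mu(X)/4$. We conclude by passing to compact subsets.
\end{proof}

\section{The splitting theorem for rectifiable $\G$-chains}\label{s:split}

Let $\cost$ be a branching cost. After multiplying it by a constant, we may assume that $|g|_*\le\cost(g)$. By (B1) and (B2), for every $\gamma>0$ there is $b_\gamma$ such that
\begin{equation}\label{e:affine}
\cost(g)\le\gamma+b_\gamma\|g\|\qquad\text{for all }g\in\G .
\end{equation}
Consequently, for rectifiable chains $R_h$,
\begin{equation}\label{e:size}
\M(R_h)\to0\ \text{ and }\ \sup_h\Ha^k(\{\theta_{R_h}\ne0\})<\infty\quad\Longrightarrow\quad\E(R_h)\to0 .
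\end{equation}
We write $\F_*$ for the flat norm associated with $|\cdot|_*$. On rectifiable chains it is bounded both by $\F$ and by $\E$.

\begin{proof}[Proof of Theorem \ref{t:split}]
Let $M:=1+2\sup_h\E(T_h)$ and $\beta:=1-k/p>0$. Constants $C_M$ depend only on $M,n,k$. We make the following claim.

\smallskip\noindent\textbf{Claim.} For every $\e\in(0,1)$ there are a subsequence, compact sets $F_h$ and Lipschitz cycles $Z'_h$ such that
\[
\limsup_h\big\{\E(T_h\res F_h-T-Z_h')+\F_*(Z_h')\big\}\le C_M\e^\beta .
\]

Assume the Claim. Projecting onto $Q$, we may suppose that $Z'_h$ lies in $Q$. Taking one large index for each $\e=1/i$, we obtain a subsequence along which both terms tend to zero. The group $(\G,|\cdot|_*)$ is complete, and $\cost$ is continuous on it. Lower semi-continuity in this group gives $\liminf_h\E(T+Z_h')\ge\E(T)$, and the theorem follows. We now prove the Claim.

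\smallskip\emph{Step 1: reduction to Lipschitz cycles.} After enlarging $Q$, there are Lipschitz chains $V_h$ in $Q$ with
\[
\M(T_h-T-V_h)+\E(T_h-T-V_h)\le1/h .
\]
Indeed, up to an error small in mass and in energy, $T_h-T$ is carried by finitely many $C^1$ submanifolds of finite measure. On these we approximate the multiplicity in $L^1$ by finite sums of constants on discs, and use \eqref{e:size}.

Since $\F(V_h)\to0$, there are Lipschitz chains $R_h$ in $Q$ with $\partial R_h=\partial V_h$ and $\M(R_h)\to0$. (Piecewise affine approximation and the homotopy formula reduce this to the definition of $\F$ on polyhedral chains.) So $Z_h:=V_h-R_h$ is a Lipschitz cycle with $\F(Z_h)\to0$. Its carrier $\Sigma_h$ is the union of the carriers of $V_h$ and $R_h$.

Apply Lemma \ref{l:threshold} with $f_h=\cost(\theta_{V_h})$ and $\lambda_h=f_h\Ha^k$, and put
\[
A_h:=V_h\res\{f_h>\delta_h\},\qquad J_h:=Z_h-A_h,\qquad\mu_h:=\cost(\theta_{A_h})\Ha^k .
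\]
By (B1), the part of $V_h$ in $\{f_h\le\delta_h\}$ has vanishing mass. Hence
\begin{equation}\label{e:tight}
\mu_h(\R^n)\le M,\qquad\M(J_h)\to0,\qquad\lim_{\delta\downarrow0}\limsup_h\mu_h(\{\cost(\theta_{A_h})\le\delta\})=0 .
\end{equation}

\emph{Step 2: an almost maximal tame set.} For $\Lambda>0$ consider the open set
\[
U_h(\Lambda):=\{x:\ \mu_h(B(x,r))>\Lambda r^k\text{ for some }r>0\}.
\]
By Vitali's lemma it is covered by balls whose radii satisfy $\sum r_i^k\le CM/\Lambda$. Call a family of compact sets $F_h$, indexed by a subsequence, \emph{regular} if for some $K$ independent of $h$:
\begin{itemize}
\item[(R1)] $F_h$ is $K$-tame and does not meet $U_h(K)$;
\item[(R2)] $d_{F_h}\le\e$ on $Q$, and $\E(T\res F_h^c)\le\e$.
\end{itemize}

Regular families exist. By rectifiability, finitely many patches carry all the energy of $T$ except $\e/2$. Their intersection with $U_h(\Lambda)$ has $\Ha^k$-measure tending to zero as $\Lambda\to\infty$, uniformly in $h$. So for large $\Lambda$, removing $U_h(\Lambda)$ from them loses at most $\e/2$ more. Also, for large $\Lambda$ the set $U_h(\Lambda)$ contains no ball of radius $\e/2$. We cover $Q$ by finitely many such balls, and add one point outside $U_h(\Lambda)$ from each. The resulting sets are uniformly tame by Lemma \ref{l:add}.

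Let $m^*\le M$ be the supremum of $\limsup_h\mu_h(F_h)$ over all regular families. Fix a regular family, with constant $K$, for which $\lim_h\mu_h(F_h)$ exists and exceeds $m^*-\e$. Then
\begin{equation}\label{e:max}
\limsup_h\mu_h(F'_h\setminus F_h)\le\e\qquad\text{for every regular family }F_h'\supset F_h .
\end{equation}
By \eqref{e:tight} we can next fix $\delta>0$ such that
\begin{equation}\label{e:delta}
K^k\limsup_h\mu_h(\{\cost(\theta_{A_h})\le\delta\})^\beta\le\e .
\end{equation}
From now on we omit the index $h$. All parameters are independent of $h$, and $o(1)$ refers to $h\to\infty$.

\smallskip\emph{Step 3: projection onto the Whitney skeleton.} Triangulate $\R^n\setminus F$ as in \S\ref{ss:def}. Choose the finite family $\mathcal N$ so large that the part of $Z$ outside $F\cup\bigcup\mathcal N$ has energy at most $1/h$. Apply Lemma \ref{l:def} to $\mu$, to $\|J\|$, and to the energy measure of that part. We identify the oriented simplices of $\Sk$ with the associated currents. By Lemma \ref{l:BV},
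\begin{equation}\label{e:proj}
\varphi_\sharp Z=Z\res F+\sum_{\sigma\in\Sk}c_\sigma\sigma+Z_0,\qquad\E(Z_0)\le C/h .
\end{equation}
H\"older's inequality gives, for every Borel set $B$,
\begin{equation}\label{e:holder}
\int_BL^k\,d\mu\le C_M\,\mu(B)^\beta .
\end{equation}
Let $\D$ be the set of those $\sigma\in\Sk$ of which at least half is covered by $\varphi(\{\cost(\theta_A)>\delta\})$. By \eqref{e:area},
\begin{equation}\label{e:D}
\sum_{\sigma\in\D}\Ha^k(\sigma)\le\frac1\delta\int L^k\,d\mu\le\frac{CM}\delta=:K_1 .
\end{equation}

For each $\sigma\in\Sk$ we choose a point $y\in\sigma'$, and write $c_\sigma=a_\sigma+j_\sigma$ with $a_\sigma:=A_y(\R^n)$ and $j_\sigma:=J_y(\R^n)$. We require that the sum of $\|\theta_J\|$ over the fiber of $y$ be at most four times its average on $\sigma$. If $\sigma\in\D$, we require the same of the sum of $\cost(\theta_A)$. If $\sigma\notin\D$, we require the same of the sum of $\cost(\theta_A)\mathbf 1_{\{\cost(\theta_A)\le\delta\}}$, and also that $\cost(\theta_A)\le\delta$ on the whole fiber. Such points exist by Chebyshev's inequality. By \eqref{e:area}, \eqref{e:holder} and \eqref{e:delta},
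\begin{equation}\label{e:aj}
\sum_{\sigma\in\Sk}\|j_\sigma\|\Ha^k(\sigma)=o(1),\qquad K^k\sum_{\sigma\notin\D}\cost(a_\sigma)\Ha^k(\sigma)\le C_M\e+o(1).
\end{equation}
Every point of $\St\sigma$ is within $C\diam\sigma$ of $F$. So (R1) gives
\begin{equation}\label{e:dens}
\mu(B(x,r))\le CKr^k\qquad\text{for }x\in\St\sigma,\ r\ge\diam\sigma .
\end{equation}
With Lemma \ref{l:def}(4), this yields $\cost(a_\sigma)\le CK$. Hence, for a constant $K_2$ independent of $h$,
\begin{equation}\label{e:equi}
\cost(c_\sigma)\le K_2(1+\|j_\sigma\|).
\end{equation}

\emph{Step 4: the faces in $\D$ have small energy.} We prove that
\begin{equation}\label{e:key}
\limsup_h\sum_{\sigma\in\D}\cost(c_\sigma)\Ha^k(\sigma)\le C_M\e^\beta .
\end{equation}
Fix $\gamma\in(0,1)$. Choose $\delta'\in(0,1)$ with $\limsup_h\mu(\{\cost(\theta_A)\le\delta'\})^\beta\le\gamma$, and call a point \emph{heavy} if $\cost(\theta_A)>\delta'$ there. We use \S\ref{ss:slices} with $w:=\cost(\theta_A)+\|\theta_J\|$. Given large numbers $\Lambda,\Lambda'$, call a point $y\in\sigma'$, with $\sigma\in\D$, \emph{good} if
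\begin{itemize}
\item[(a)] $\nu^*(y)\le\Lambda$ and $m_y(\R^n)\le\Lambda$;
\item[(b)] $L\le\Lambda$ at every heavy point of the fiber;
\item[(c)] the fiber does not meet $\{L\le\Lambda\}\cap U(\Lambda')$.
\end{itemize}

For large $h$, the weak type inequality and \eqref{e:area} show that (a) fails on a set of total measure at most $CM/\Lambda$. Condition (b) fails on a set of measure at most
\[
\frac1{\delta'}\int_{\{L>\Lambda\}}L^k\,d\mu\le\frac{CM}{\delta'\sqrt\Lambda}.
\]
For (c), let $\Lambda'>CK$. By \eqref{e:dens}, a ball witnessing that a point of $\St\sigma$ lies in $U(\Lambda')$ has radius less than $\diam\sigma$. By Vitali's lemma and \eqref{e:dens} again, $U(\Lambda')\cap\St\sigma$ is covered by balls with $\sum r_i^k\le CK\Ha^k(\sigma)/\Lambda'$. Now $\varphi^{-1}(\sigma^\circ)\subset\St\sigma$, and $\varphi$ is $\Lambda$-Lipschitz on $\{L\le\Lambda\}$. So (c) fails on a set of total measure at most $CKK_1\Lambda^k/\Lambda'$.

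We fix $\Lambda$, and then $\Lambda'$, so that the points which are not good have measure at most $\gamma/K_2$. By \eqref{e:equi} and \eqref{e:aj}, the integral of $\cost(c_\sigma)$ over these points is at most $\gamma+o(1)$.

Next fix $\eta\in(0,\delta')$ such that $\cost(g)\le\gamma\delta'/(\Lambda K_1)$ whenever $\|g\|\le\eta$. Let $X$ be the set of heavy $\eta$-exposed points in the fibers of good points. Apply Lemma \ref{l:cover} over each $\sigma\in\D$, and let $F'$ be the union of $F$ with all the patches obtained. There are at most $K_0$ patches for each $\sigma$. They lie in $\St\sigma$, and they have scale $\diam\sigma$. By \eqref{e:D} and the geometry of the triangulation, Lemma \ref{l:add} applies with a constant independent of $h$. By (b) and (c), the patches avoid $U(\Lambda')$. So the sets $F'$ form a regular family. Since $X\cap F=\emptyset$, \eqref{e:max} gives
\begin{equation}\label{e:X}
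\limsup_h\mu(X)\le2\e .
\end{equation}

Let $y\in\sigma$ be good. Its fiber has at most $\Lambda/\delta'$ heavy points. Each heavy point $x\notin X$ has a radius $t$ for which \eqref{e:exposed} fails. Then $\|Z_y(B(x,t))\|\le\eta$, and $B(x,2t)\setminus B(x,t)$ contains no heavy point of the fiber. Go through the balls $B(x,t)$ in order of decreasing radius, and discard those whose center lies in a ball already retained. The retained balls cover all the heavy points of the fiber outside $X$. They are disjoint, because the center of a later one lies outside the double of each earlier one.

We split $c_\sigma=Z_y(\R^n)$ into the contributions of these balls and of their complement. On the complement we write $Z_y=A_y+J_y$ and use \eqref{e:affine} for the second term. This gives
\[
\cost(c_\sigma)\le\frac{2\gamma}{K_1}+\sum_{x\in\varphi^{-1}(y)}\Big(\cost(\theta_A(x))\,\mathbf 1_{X\cup\{\cost(\theta_A)\le\delta'\}}(x)+b_{\gamma/K_1}\|\theta_J(x)\|\Big).
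\]
Integrate over the good points, using \eqref{e:area}, \eqref{e:holder}, \eqref{e:D} and \eqref{e:X}. We find that the left-hand side of \eqref{e:key} is at most $C_M(\gamma+\e^\beta)$. Since $\gamma$ is arbitrary, \eqref{e:key} follows.

\smallskip\emph{Step 5: the other faces.} The chain $\sum_{\sigma\notin\D}j_\sigma\sigma$ has small mass, but its energy may be large. This is where tameness is used. Let $\rho,\Omega$ be the map and the set associated with $F$. Outside $F$ put
\[
\psi:=\big(1-10\,d_{\bigcup\D}/d_F\big)_+,\qquad\tilde\rho:=\rho+\psi\,(\mathrm{id}-\rho),
\]
with $\psi=0$ if $\D$ is empty, and let $\tilde\rho$ be the identity on $F$. Then $\tilde\rho$ fixes $F\cup\bigcup\D$. Since $|\nabla\psi|\le C/d_F$ and $|\mathrm{id}-\rho|\le2Kd_F$, we have $\Lip(\tilde\rho)\le CK$. It is essential that this bound does not depend on $\delta$.

Each set $\{10\,d_\sigma<d_F\}$ has $\W_F$ at most $C\Ha^k(\sigma)$. So $\tilde\Omega:=\Omega\cup\{\psi>0\}$ satisfies $\W_F(\tilde\Omega)\le K+CK_1$, and the $k$-skeleton meets $\tilde\Omega$ in a set of bounded measure. Outside $\tilde\Omega$ we have $\tilde\rho=\rho$. Hence $\Ha^k(\tilde\rho(\bigcup\Sk))$ is bounded independently of $h$. By \eqref{e:aj} and \eqref{e:size},
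\[
\E\Big(\tilde\rho_\sharp\sum_{\sigma\notin\D}j_\sigma\sigma\Big)=o(1),\qquad\E\Big(\tilde\rho_\sharp\sum_{\sigma\notin\D}a_\sigma\sigma\Big)\le C_M\e+o(1).
\]
Define the Lipschitz cycle $Z':=\tilde\rho_\sharp\varphi_\sharp Z$. With \eqref{e:proj} and \eqref{e:key} we obtain
\begin{equation}\label{e:final}
\E(Z'-Z\res F)\le C_M\e^\beta+o(1).
\end{equation}

\emph{Step 6: conclusion.} Restoring the index, we have
\[
T_h\res F_h-T-Z_h'=(T_h-T-V_h)\res F_h+R_h\res F_h-T\res F_h^c+(Z_h\res F_h-Z_h').
\]
The first two terms have vanishing energy, by Step 1 and \eqref{e:size}. The third has energy at most $\e$ by (R2), and the fourth is controlled by \eqref{e:final}. This is the first estimate of the Claim.

By \eqref{e:proj}, \eqref{e:aj}, \eqref{e:key} and \eqref{e:final}, both $\varphi_\sharp Z_h$ and $Z'_h$ are within $\F_*$-distance $C_M\e^\beta+o(1)$ of $Z_h\res F_h$. On $\Sigma_h$ we have $|\varphi(x)-x|\le d_{F_h}(x)\le\e$. Since $Z_h$ is a cycle, the affine homotopy gives
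\[
\F_*(\varphi_\sharp Z_h-Z_h)\le C\e\int L^k\,d(\mu_h+\|J_h\|)\le C_M\e+o(1).
\]
Finally $\F_*(Z_h)\to0$. So $\limsup_h\F_*(Z'_h)\le C_M\e^\beta$, and the Claim is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:chains}]
Let $T_h\to T$ be asymptotically minimizing, and let $S$ be rectifiable with $\partial S=\partial T$. Take $F_h$ and $Z_h'$ from Theorem \ref{t:split}. The chain
\[
S+T_h\res F_h^c+(T_h\res F_h-T-Z_h')
\]
has boundary $\partial T_h$. Hence $\E(T_h)\le\E(S)+\E(T_h\res F_h^c)+o(1)$, that is, $\E(T_h\res F_h)\le\E(S)+o(1)$. Therefore $\E(T)\le\E(S)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:H}]
Suppose that all materials are branching. Normal currents of finite energy are then rectifiable, by \cite[Proposition 2.8]{CDMS} applied to each component. Conversely, a rectifiable chain with the boundary of a normal current is normal. So Theorem \ref{t:chains} applies.

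If all materials are linear, then $\E\le c\,\M$. Let $T_h\to T$ be asymptotically minimizing, and choose $R_h$ with $\partial R_h=\partial(T_h-T)$ and $\M(R_h)\to0$. For any competitor $S$ for $T$ we get $\E(T)\le\liminf_h\E(T_h)\le\liminf_h\E(S+R_h)\le\E(S)$.
\end{proof}

\end{document}
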